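# A Complete Solution of SUSY Monopole Quantum Mechanics on Hermitian Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quantum mechanics of a particle with $N=2M$ conserved supercharges in a monopole field, for every $M$ and on every irreducible compact Hermitian symmetric space. We give the eigenfunctions and degeneracies, and determine exactly the monopole charges at which supersymmetry is spontaneously broken. Breaking occurs only in a finite window of charges. On Grassmannians the unbroken charges in this window are selected by a divisibility condition and a quadratic inequality, whose boundary solutions for $N=6$ are Fibonacci numbers.

**Keywords:** supersymmetric quantum mechanics; magnetic monopole; Hermitian symmetric space; supersymmetry breaking

## 1. Introduction

A magnetic field deforms the extended supersymmetry algebra of a particle on a curved space. Whether a state invariant under all the supercharges survives then depends on the flux, and exactly solvable models show how.

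Hong, Lee, Lee and Oh [1] solved the $N=2$ and $N=4$ models on $S^2$. They found that supersymmetry is broken exactly at effective monopole charge $g=0$ for $N=2$ and $g=\pm\frac12$ for $N=4$, and asked how this pattern continues. They later introduced arbitrarily many supercharges on $S^2$, with a nonlinear algebra for $N>4$, and solved the case of an isospin-$\frac12$ particle [2]. In higher dimensions, the bosonic and $N=2$ problems on $CP^{n-1}$ were solved explicitly in Ref. [3], and the bosonic problem on Grassmannians in Ref. [4], where earlier treatments are reviewed. The $N=4$ Landau problem on Kähler manifolds has $su(2|1)$ symmetry [5], and Kähler supercharges with any number of flavors appear in the theory of spinning particles [6]. For $N=4$ and $g\ne0$ the invariant states are twisted harmonic forms of middle total degree. Their cohomology groups were studied by Snow [7], and on Grassmannians the nonvanishing ones were classified by Gossow and Huchala [8].

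In this paper we determine the breaking pattern for every even $N$ on every irreducible compact Hermitian symmetric space. As in Ref. [1], supersymmetry is called unbroken if some nonzero physical state is annihilated by all the supercharges. On the Grassmannian of $r$-planes in $\mathbb C^{r+s}$, for example, it can be broken only when $|2g|<M(r+s)/2$. In that window write
$$\frac M2+\frac{2g}{r+s}=\frac uv$$
in lowest terms. Supersymmetry is then unbroken if and only if
$$v\mid r,\qquad v\mid s,\qquad u^2+v^2-Muv\le1 . \tag{1.1}$$
The pattern of Ref. [1] is the case $r=s=1$, $M\le2$, and for $M=2$ the criterion is another form of the classification in Ref. [8]. The diagonalization of the Hamiltonian uses standard harmonic analysis. The new result is the classification of vacua for all $M$ and all spaces.

Sec. 2 sets up the bosonic particle. In Sec. 3 we solve the supersymmetric model and reduce the search for vacua to a problem in the fermionic Fock space. That problem is solved for Grassmannians in Sec. 4 and for the other spaces in Sec. 5. Sec. 6 collects the results.

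## 2. Bosonic particle

Let $X=G/K$ have complex dimension $d$, with $G$ compact, simple and simply connected. Let $K'$ be the semisimple part of $K$ and $h$ the dual Coxeter number of $G$. The complexified Lie algebra splits as $\mathfrak p_+\oplus\mathfrak k\oplus\mathfrak p_-$, where $\mathfrak p_\pm$ are abelian and irreducible under $K$. The possibilities are as follows.

| $X$ | $K'$ | $\mathfrak p_+$ | $d$ | $h$ |
|---|---|---|---|---|
| $Gr(r,r+s)$ | $SU(r)\times SU(s)$ | $\mathbb C^r\otimes\mathbb C^{s*}$ | $rs$ | $r+s$ |
| $Sp(r)/U(r)$ | $SU(r)$ | $S^2\mathbb C^r$ | $r(r+1)/2$ | $r+1$ |
| $SO(2r)/U(r)$ | $SU(r)$ | $\wedge^2\mathbb C^r$ | $r(r-1)/2$ | $2r-2$ |
| quadric, $d\ge3$ | $Spin(d)$ | $\mathbb C^d$ | $d$ | $d$ |
| $E_6/Spin(10)U(1)$ | $Spin(10)$ | $\mathbf{16}$ | 16 | 12 |
| $E_7/E_6U(1)$ | $E_6$ | $\mathbf{27}$ | 27 | 18 |

We normalize the invariant form so that long roots have squared length 2. Choose a basis $E_p$ of $\mathfrak p_+$ with $(E_p,\bar E_q)=\delta_{pq}$, where $\bar E_p=E_p^\dagger$, and orthonormal Hermitian generators $T_i$ of $K'$. Let $Z$ be the central generator of $K$ that acts as $\pm1$ on $\mathfrak p_\pm$. The form identifies $Z$ with a fundamental weight $\varpi$. Since the Killing form is $2h(\ ,\ )$, we have
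$$\kappa\equiv(Z,Z)=d/h .$$
With repeated indices summed, invariance of the form gives
$$[T_i,E_p]=E_q(\tau_i)_{qp},\qquad [E_p,E_q]=0,\qquad [E_p,\bar E_q]=(\tau_i)_{qp}T_i+\frac{\delta_{pq}}\kappa Z . \tag{2.1}$$
The matrices $\tau_i$ are traceless, so $[E_p,\bar E_p]=hZ$. The Casimir operator
$$C=E_p\bar E_p+\bar E_pE_p+T_iT_i+Z^2/\kappa \tag{2.2}$$
equals $(\nu,\nu+2\rho)$ on the representation $V_\nu$ of highest weight $\nu$, where $\rho$ is the Weyl vector.

We describe the particle by $U(t)\in G$, with $K$ as gauge group. This generalizes the use of $S^3$ in Ref. [1]. Writing
$$U^{-1}\dot U=\omega_pE_p-\bar\omega_p\bar E_p+iA_iT_i+iA_0Z,$$
the Lagrangian is
$$L_B=2\bar\omega_p\omega_p+2\kappa gA_0 . \tag{2.3}$$
The momenta conjugate to the velocities $\omega_p$, $A_i$ and $A_0$ are $-iE_p$, $T_i$ and $Z$. They act on $L^2(G)$ as the derivatives
$$(Y\Psi)(U)=\frac d{d\theta}\Psi(Ue^{\theta Y})\Big|_{\theta=0},$$
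extended complex-linearly in $Y$, and obey Eq. (2.1).

The Gauss law is $T_i\Psi=0$, $Z\Psi=2\kappa g\Psi$, and on its solutions
$$H=\tfrac14(E_p\bar E_p+\bar E_pE_p)=\tfrac14C-\kappa g^2 .$$
By the Peter–Weyl theorem a complete set of eigenfunctions is $\Psi(U)=\varphi(U^{-1}\xi)$. Here $\xi\in V_\nu$, and $\varphi$ is a linear functional on $V_\nu$ with $\varphi T_i=0$ and $\varphi Z=-2\kappa g\varphi$. An ordering constant in the Gauss law would only shift $g$. Our $g$ is therefore the effective charge, denoted $\tilde g$ in Ref. [1].

## 3. $N=2M$ supersymmetric particle

We add $M$ flavors of $\mathfrak p_+$-valued fermions, with $\{\psi_{p\alpha},\bar\psi_{q\beta}\}=\delta_{pq}\delta_{\alpha\beta}$. Their Fock space is $\mathcal F=(\wedge\mathfrak p_+)^{\otimes M}$. Define
$$S_i^{\beta\alpha}=\bar\psi_\beta\tau_i\psi_\alpha,\qquad F^{\beta\alpha}=\bar\psi_{p\beta}\psi_{p\alpha},$$
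let $S_i$ and $F$ be their flavor traces, and put $\Sigma=F-Md/2$. The Lagrangian is
$$L=L_B+i\bar\psi_{p\alpha}\dot\psi_{p\alpha}-A_iS_i-A_0\Sigma-\tfrac14S_iS_i-\frac{\Sigma^2}{4\kappa}+g\Sigma . \tag{3.1}$$
For $G=SU(2)$, with $z$ the second column of $U$, the cases $M=1,2$ reduce to the models of Ref. [1].

Wave functions now take values in $\mathcal F$, and the Gauss law reads
$$(T_i+S_i)\Psi=0,\qquad (Z+F-F_0)\Psi=0, \tag{3.2}$$
where
$$F_0=\kappa k,\qquad k=2g+\tfrac12Mh .$$
It says that the total weight is $k\varpi$, so $k$ must be an integer. With symmetric ordering the Hamiltonian is
$$H=\tfrac14(E_p\bar E_p+\bar E_pE_p)+\tfrac14S_iS_i+\frac{\Sigma^2}{4\kappa}-g\Sigma=\tfrac14C-\kappa g^2 , \tag{3.3}$$
the last form holding on physical states.

The supercharges
$$Q_\alpha=E_p\psi_{p\alpha},\qquad \bar Q_\alpha=\bar\psi_{p\alpha}\bar E_p$$
commute with the constraints and with $C$, so they are conserved. Eq. (2.1) gives $\{Q_\alpha,Q_\beta\}=0$ and
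$$\{Q_\alpha,\bar Q_\beta\}=\delta_{\alpha\beta}E_p\bar E_p-[E_p,\bar E_q]\bar\psi_{q\beta}\psi_{p\alpha}.$$
On physical states this becomes
$$\{Q_\alpha,\bar Q_\beta\}=\delta_{\alpha\beta}E_p\bar E_p+S_i^{\beta\alpha}S_i+\frac1\kappa F^{\beta\alpha}(F-F_0). \tag{3.4}$$

For a single flavor there is the identity [9]
$$S_iS_i=F(d-F)/\kappa . \tag{3.5}$$
To see it, note that $S_iS_i+F^2/\kappa$ is the contraction of two fermion bilinears with $([E_p,\bar E_q],[E_{p'},\bar E_{q'}])$. By the Jacobi identity this tensor is symmetric in $p,p'$, so the normal-ordered quartic term vanishes. What remains is an invariant bilinear, hence a multiple of $F$, and the filled state fixes the coefficient.

Applying Eq. (3.5) to each flavor, we find $\{Q,\bar Q\}=2H+dh/8$ for $M=1$. For $M=2$ we find the $su(2|1)$ relation
$$\{Q_\alpha,\bar Q_\beta\}=2(H+g\Sigma)\delta_{\alpha\beta}-2g\big(F^{\beta\alpha}-\tfrac d2\delta_{\alpha\beta}\big).$$
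For $M\ge3$ the algebra is nonlinear, as in Refs. [2, 6]. The anticommutator is then $2H\delta_{\alpha\beta}$ plus a conserved charge of degree at most four in the fermions.

We next find the spectrum. A complete set of physical eigenfunctions is
$$\Psi(U)=\varphi(U^{-1}\xi),\qquad \mathcal E_\nu=\tfrac14(\nu,\nu+2\rho)-\kappa g^2, \tag{3.6}$$
where $\xi\in V_\nu$ and $\varphi:V_\nu\to\mathcal F$ is linear, with $\varphi T_i=S_i\varphi$ and $\varphi Z=(F-F_0)\varphi$.

The number $\mathcal M_\nu$ of independent maps $\varphi$ is the multiplicity of the $K$-character $-k\varpi$ in $V_\nu\otimes\mathcal F^*$. It is the coefficient of $e^{-k\varpi}$ in the character of this space times $\prod(1-e^{-\gamma})$, taken over the positive roots of $K$. The Weyl character formula then gives
$$\mathcal M_\nu=\sum_{w\in W}\operatorname{sgn}(w)\,P\big(w(\nu+\rho)-\rho+k\varpi\big), \tag{3.7}$$
where $W$ is the Weyl group of $G$ and
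$$\sum_\eta P(\eta)e^{-\eta}=\prod_{\gamma\ \text{root of}\ \mathfrak p_+}\frac{(1+e^{-\gamma})^M}{1-e^{-\gamma}} .$$
The label $\nu$ contributes $\mathcal M_\nu\dim V_\nu$ states.

On $CP^{n-1}$, where $d=n-1$, this can be made explicit. We have $\mathcal F=\bigoplus V_\lambda\otimes W_{\lambda'}$ under $U(d)\times U(M)$, where $\lambda$ fits in a $d\times M$ rectangle and $\lambda'$ is its transpose. Regard $\nu$ as a $U(n)$ weight. The Gauss law and the branching rule give one multiplet $V_\nu\otimes W_{\lambda'}$ for each solution of
$$\sum_i\nu_i=k,\qquad \nu_1\ge\lambda_1\ge\nu_2\ge\dots\ge\lambda_d\ge\nu_n .$$
If $k=jn+l$ with $0\le j<M$ and $0<l<n$, the Casimir is least for $\nu=((j+1)^l,j^{n-l})$. The ground states and their energy are
$$\wedge^l\mathbb C^n\otimes\big(W_{(d^j,l-1)}\oplus W_{(d^j,l)}\big),\qquad \mathcal E=\frac{l(n-l)(n+1)}{4n}-\kappa g^2 . \tag{3.8}$$
For $n=M=2$ these are the three doublets of Ref. [1]. Their energy is $\frac14$, in agreement with the spectrum formula of that paper, although its table lists $\frac12$.

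We now return to general $X$ and find the invariant states by a positivity argument of Bochner–Kodaira type. They form the kernel of the non-negative operator $\mathcal D=\{Q_\alpha,\bar Q_\alpha\}$, which commutes with $F$. The trace of Eq. (3.4), together with $[E_p,\bar E_p]=h(F_0-F)$, gives two expressions for it:
$$\mathcal D=M E_p\bar E_p+S_iS_i+\frac1\kappa F(F-F_0), \tag{3.9}$$
$$\mathcal D=M\bar E_pE_p+S_iS_i+\frac1\kappa(Md-F)(F_0-F). \tag{3.10}$$
The first two terms in each line are non-negative. There are three cases.

- If $F>F_0$, Eq. (3.9) shows that $\mathcal D\Psi=0$ exactly when $F=0$ and $\bar E_p\Psi=0$. This requires $k<0$.
- If $F<F_0$, Eq. (3.10) shows that $\mathcal D\Psi=0$ exactly when $F=Md$ and $E_p\Psi=0$. This requires $k>Mh$.
- If $F=F_0$, the condition is $E_p\Psi=\bar E_p\Psi=S_i\Psi=0$. By the Gauss law, $\Psi$ is then a constant function whose value is a $K'$-singlet.

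In the first two cases $\Psi$ is a lowest or highest weight vector of the right action. The solutions form one copy of $V_{\ell\varpi}$ or its dual, where $\ell=2|g|-Mh/2$. They are precisely the ground states. Indeed, for $F_0\le0$ the identity
$$C=2E_p\bar E_p+S_iS_i+\frac1\kappa(F-F_0)(F-F_0+d)$$
shows that $C$ is least exactly when $F=0$ and $\bar E_p\Psi=0$. For $F_0\ge Md$ one exchanges $E_p\leftrightarrow\bar E_p$ and $F-F_0\leftrightarrow F_0-F$. In the third case the invariant states are those with $C=0$, so they are again the ground states whenever they exist.

We conclude the following.

*If $k<0$ or $k>Mh$, supersymmetry is unbroken, with $\dim V_{\ell\varpi}$ vacua of energy $\frac\kappa4\ell(\ell+h)-\kappa g^2$. If $0\le k\le Mh$, the number of supersymmetric vacua equals the number $D$ of $K'$-singlets in $\mathcal F$ with fermion number $\kappa k$. Their energy is $-\kappa g^2$, and if $D=0$ all energies lie strictly above this value.*

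For $M=1$, Eq. (3.5) allows singlets only at $F=0$ and $F=d$. For general $M$ we use three observations. Under $K'$ the dual of $\wedge^j\mathfrak p_+$ is $\wedge^{d-j}\mathfrak p_+$, and this gives the first and the third.

**(A)** The number of singlets is invariant under $F\to Md-F$.

**(B)** A singlet stays a singlet when an empty or a filled flavor is added. This raises $F$ by $0$ or $d$.

**(C)** If $R\subset\wedge^j\mathfrak p_+$ is irreducible, two flavors in $R$ and $R^*$ give a singlet with $F=d$. If moreover $R'\subset\wedge^{j'}\mathfrak p_+$ and $R\subset R\otimes R'$, three flavors in $R$, $R^*$ and $R'$ give a singlet with $F=d+j'$.

## 4. Supersymmetric particle on Grassmannians

We write $c^\nu_{\lambda^1\cdots\lambda^M}$ for the coefficient of the Schur function $s_\nu$ in $s_{\lambda^1}\cdots s_{\lambda^M}$. It is unchanged when all the partitions are transposed [10]. We need two further known facts.

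First, nonvanishing of these coefficients is preserved when two sets of partitions are added row by row [11]. By transposition, it is also preserved when they are combined by taking the union $\cup$ of their rows.

Second, by a theorem of Berenstein and Zelevinsky [12], an $SU(v)$ representation $V_\lambda$ occurs in $V_\rho\otimes V_\rho$ whenever $2\rho-\lambda$ is a sum of positive roots.

Let $\lambda$ fit in a $v\times v$ square and have $vm$ boxes, with $m$ an integer. For $i\le v$,
$$\lambda_1+\dots+\lambda_i\le v\min(i,m)\le i(v-i)+im .$$
The partial sums of $2\rho$ are $i(v-i)$, so the theorem applies. Since $V_\rho$ is self-dual, $V_\rho\subset V_\rho\otimes V_\lambda$. With $\delta_v=(v,v-1,\dots,1)$ this reads
$$c^{\,\delta_v+(m^v)}_{\delta_v,\ \lambda}>0 . \tag{4.1}$$

Now take $X=Gr(r,r+s)$ and write $k/(r+s)=u/v$ in lowest terms, so that $F_0=rsu/v$. Conjugating $SU(s)$ does not change the number of singlets. We may therefore use
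$$\wedge(\mathbb C^r\otimes\mathbb C^s)=\bigoplus_\lambda V_\lambda\otimes V_{\lambda'} .$$
A singlet has rectangular diagrams $(a^r)$ and $(b^s)$ with $F_0=ra=sb$. Thus $v$ must divide both $r$ and $s$.

Put $r=vr_0$ and $s=vs_0$, so that $a=us_0$ and $b=ur_0$. We keep $r_0$ and $s_0$ fixed. After transposing all the partitions in the $SU(s)$ factor, the number of singlets is
$$D(v,u)=\sum_{\lambda^1,\dots,\lambda^M}c^{((us_0)^{vr_0})}_{\lambda^1\cdots\lambda^M}\;c^{((vs_0)^{ur_0})}_{\lambda^1\cdots\lambda^M}. \tag{4.2}$$
This expression is symmetric in $u$ and $v$. Together with (A) it gives
$$D(v,u)=D(u,v)\quad(u\ge1),\qquad D(v,u)=D(v,Mv-u). \tag{4.3}$$
The first relation equates the numbers of singlets on two different Grassmannians. Also $D(v,0)=1$, and $D(v,u)=0$ for $u>Mv$.

We next show that, for $M\ge2$,
$$D(v,u)>0\qquad\text{if}\quad v\le u\le(M-1)v . \tag{4.4}$$
Take first $r_0=s_0=1$. For $M=2$ the claim is (C). By (B) it then suffices to treat $M=3$ and $u=v+m$ with $0\le m\le v$. Choose
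$$R=V_{\delta_v}\otimes V_{\delta_v},\qquad R'=V_{(m^v)}\otimes V_{(v^m)} .$$
Both occur in the exterior algebra, the first because $\delta_v$ is its own transpose. Eq. (4.1) gives $R\subset R\otimes R'$, and (C) yields a singlet with $F=v^2+vm=vu$.

For general $r_0$ and $s_0$, start from a nonzero term of Eq. (4.2) with $r_0=s_0=1$. Multiply every row by $s_0$ and repeat it $r_0$ times. By the sum and union properties the new term is nonzero. This proves Eq. (4.4).

Both relations (4.3) preserve coprimality and the quantity
$$\Delta=u^2+v^2-Muv .$$
We use them as in the Euclidean algorithm. If $u\le Mv$, replace $u$ by $\min(u,Mv-u)$. If then $0<u<v$, exchange $u$ and $v$ and repeat. Each exchange lowers $v$, so the process ends in one of three ways.

- $u>Mv$. Then $D=0$ and $\Delta=v^2+u(u-Mv)\ge2$.
- $u=0$, hence $v=1$. Then $D=1$ and $\Delta=1$.
- $v\le u\le Mv/2$. Then $M\ge2$, $D>0$ by Eq. (4.4), and $\Delta\le(2-M)v^2\le0$.

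The value of $\Delta$ thus decides the outcome, and we obtain criterion (1.1).

*For $0\le k\le M(r+s)$, supersymmetry is unbroken if and only if $v$ divides $r$ and $s$ and $\Delta\le1$. When $\Delta=1$ the vacuum is unique.*

The condition $\Delta\le1$ is the root condition for the Kronecker quiver with $M$ arrows, and the descent is the analogue of reflection or castling [13]. Transposition of Schur functions was used in a closely related way for quiver semi-invariants in Ref. [14].

For $M\ge2$, the condition $\Delta\le0$ places $u/v$ in the interval with endpoints $\frac12(M\pm\sqrt{M^2-4})$. Reversing the descent, the solutions of $\Delta=1$ are $u/v=y_{j\pm1}/y_j$ with $j\ge1$, where
$$y_0=0,\qquad y_1=1,\qquad y_{j+1}=My_j-y_{j-1}.$$

On $CP^{n-1}$ the criterion reduces to $n\mid k$, and the ground states at all the broken charges are given by Eq. (3.8). For $N=4$ on a general Grassmannian, the unbroken charges in the window are $g=0$ and $2g=\pm(r+s)/v$, with $v$ a common divisor of $r$ and $s$.

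For $N=6$ the isolated values of $u/v$ are the Fibonacci ratios $0,\frac13,\frac38,\frac8{21},\dots$ and their images under $x\to3-x$. On $Gr(8,16)$, for instance, $N=6$ supersymmetry is broken exactly at the half-odd-integers with $|g|<12$ and at $|g|=10,11$. At $|g|=9$ there is a single vacuum.

## 5. Supersymmetric particle on the other spaces

Throughout this section $M\ge2$ and $0\le k\le Mh$.

We begin with $Sp(r)/U(r)$ and $SO(2r)/U(r)$, labelled by $\epsilon=+1$ and $\epsilon=-1$. Then $d=r(r+\epsilon)/2$ and $F_0=ra/2$, where
$$a=k\quad(\epsilon=+1),\qquad a=k/2\quad(\epsilon=-1).$$
A singlet has diagram $(a^r)$. Hence $a$ must be an integer and $ra$ must be even.

Let $\mathcal P_+$ be the set of partitions with Frobenius coordinates $(n_1,\dots,n_m\,|\,n_1-1,\dots,n_m-1)$, where $n_1>\dots>n_m\ge1$. Let $\mathcal P_-$ be the set of their transposes. By Littlewood's identities [10], $\wedge\mathfrak p_+$ is the sum of the $V_\lambda$ with $\lambda\in\mathcal P_\epsilon$ having at most $r$ rows. The summand $V_\lambda$ has fermion number $\sum n_i=|\lambda|/2$.

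The number of singlets $D_\epsilon(r,a)$ is therefore the coefficient of $s_{(a^r)}$ in $\big(\sum_{\lambda\in\mathcal P_\epsilon}s_\lambda\big)^M$. Transposition and (A) give, for $r\ge1$,
$$D_\epsilon(r,a)=D_{-\epsilon}(a,r)\quad(a\ge1),\qquad D_\epsilon(r,a)=D_\epsilon\big(r,M(r+\epsilon)-a\big). \tag{5.1}$$
The first relation exchanges the two families of spaces.

The analogue of Eq. (4.4) is
$$D_\epsilon(r,a)>0\qquad\text{if } ra \text{ is even and }\ r+\epsilon\le a\le(M-1)(r+\epsilon). \tag{5.2}$$
As before, it suffices to take $M=3$ and $a=r+\epsilon+m$, with $rm$ even. By (A) we may assume $2m\le r+\epsilon$, and the case $m=0$ follows from (C). In the remaining cases $1\le m\le r-1$.

Choose $m$ distinct integers $n_i\in\{1,\dots,r-1\}$ with sum $rm/2$. One can take pairs $\{i,r-i\}$, together with $r/2$ if $m$ is odd. They define $\lambda\in\mathcal P_\epsilon$ with $rm$ boxes. By (C), we need only find $\mu\in\mathcal P_\epsilon$ with at most $r$ rows such that
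$$c^{\,\mu+(m^r)}_{\mu,\ \lambda}>0 . \tag{5.3}$$

For $\epsilon=+1$, take $\mu=\delta_r+(1^{\lceil r/2\rceil})$, which has Frobenius coordinates $(r,r-2,\dots|\,r-1,r-3,\dots)$. The diagram $\lambda$ fits in an $r\times r$ square. Eq. (4.1) and the sum property then give Eq. (5.3).

For $\epsilon=-1$, take $\mu=\delta_{r-1}\cup(l)$ with $l=\lfloor r/2\rfloor$. This is the transpose of the previous diagram for rank $r-1$, so it lies in $\mathcal P_-$. Row $m+1$ of $\lambda$ has length exactly $m$. Deleting it leaves a diagram $\tilde\lambda$ with $(r-1)m$ boxes inside an $(r-1)\times(r-1)$ square. Apply Eq. (4.1) to $\tilde\lambda$ and take the union with $c^{(l+m)}_{(l),(m)}=1$. This gives Eq. (5.3) and completes the proof of Eq. (5.2).

The relations (5.1) preserve the parity of $ra$ and the quantity
$$\Delta_\epsilon=r^2+a^2-1-M(r+\epsilon)(a-\epsilon). \tag{5.4}$$
We again descend. If $a\le M(r+\epsilon)$, replace $a$ by $\min(a,M(r+\epsilon)-a)$. If then $0<a<r+\epsilon$, pass to $(-\epsilon,a,r)$ and repeat. An exchange never raises $r$, and it lowers $r$ when $\epsilon=-1$. The process therefore ends, in one of three ways.

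- $a>M(r+\epsilon)$. Then $D=0$. Here $\Delta_\epsilon\ge r^2-1+a+\epsilon M(r+\epsilon)>0$.
- $a=0$. Then $D=1$.
- $r+\epsilon\le a\le M(r+\epsilon)/2$. Then $D>0$ if $ra$ is even, and $\Delta_\epsilon\le(2-M)r(r+\epsilon)\le0$.

The triples connected to $a=0$ by the relations (5.1) are
$$(\epsilon,r,a)=(\epsilon_j,x_j,x_{j\pm1}), \tag{5.5}$$
where $x_0=0$, the integer $x_1$ and the sign $\epsilon_1$ are arbitrary, $x_1,\dots,x_j\ge1$, and
$$\epsilon_{j+1}=-\epsilon_j,\qquad x_{j+1}=M(x_j+\epsilon_j)-x_{j-1}.$$

*Supersymmetry is thus unbroken if and only if $a$ is an integer, $ra$ is even, and either $\Delta_\epsilon\le0$ or Eq. (5.5) holds. In the latter case the vacuum is unique.*

Next consider the quadrics, for which $F_0=k$. Every $SO(d)$-invariant tensor is a combination of products of Kronecker deltas and at most one Levi-Civita tensor [15]. For even $d$, a singlet therefore has even $F$. For odd $d$, neither $F$ nor, by (A), $Md-F$ can be an odd number smaller than $d$.

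These conditions are sufficient. Each $\wedge^j\mathbb C^d$ is self-dual, so two flavors give singlets at $F=0,2,\dots,2d$, as well as at $F=d$. Adding flavors by (B) produces all the other allowed values.

For the two exceptional spaces we construct highest weight vectors directly. Suppose a set of $j$ weights of $\mathfrak p_+$ is closed under raising by simple roots of $K'$. The corresponding wedge product is then a highest weight vector in $\wedge^j\mathfrak p_+$, and its weight is the sum of the set.

For $G=E_6$ we have $F_0=4k/3$, so $k$ must be divisible by 3. The spinor weights with signs
$$(+++++),\ (+++--),\ (++-+-),\ (++--+),\ (+-++-),\ (+-+-+)$$
are ordered so that every initial segment is closed under raising. For $j=2,4,6$ their sums are
$$(1,1,1,0,0),\qquad(2,2,0,0,0),\qquad(3,1,1,0,0).$$
These weights are self-dual, because the last coordinate vanishes. Two flavors therefore give singlets at $F=4,8,12$. With the empty state and (A)–(C) we obtain every multiple of 4, for every $M\ge2$. Supersymmetry is unbroken exactly when $3\mid k$.

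For $G=E_7$ we have $F_0=3k/2$, so $k$ must be even and $F_0$ is then a multiple of 3. Consider the following $E_6$ weights, given by their Dynkin labels in Bourbaki order:

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\Lambda_j$ | 100000 | 001000 | 000100 | 010010 | 020001 | 030000 |

| $j$ | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|
| $\Lambda_j$ | 020010 | 010101 | 000200 | 001101 | 100102 | 101011 |

With $\Lambda_0=0$, the differences $\Lambda_j-\Lambda_{j-1}$ are distinct weights of the $\mathbf{27}$, and every initial segment is closed under raising. Hence $V_{\Lambda_j}\subset\wedge^j\mathbf{27}$. Duality exchanges labels 1 and 6 and labels 3 and 5, so $\Lambda_3$, $\Lambda_6$, $\Lambda_9$ and $\Lambda_{12}$ are self-dual. By (A) and (C), two flavors give singlets at $F=0,6,12,\dots,54$ and at $F=27$.

There are no others for $M=2$. A singlet in $\wedge^j\mathbf{27}\otimes\wedge^{j'}\mathbf{27}$ pairs representations with equal Casimirs. Eq. (3.5) then forces $j=j'$ or $j+j'=27$, so $F$ is even or equal to 27.

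For $M=3$, observations (A) and (B) leave only $F=3,9,15,21$ undecided. For $j=1,4,7,10$ the differences $\Lambda_j^*-\Lambda_j$ are
$$(-1,0,0,0,0,1),\quad(0,0,1,0,-1,0),\quad(0,0,1,0,-1,0),\quad(1,0,-1,0,1,-1).$$
All are weights of the $\mathbf{27}$. Since this representation is minuscule, $V_{\Lambda_j}\otimes\mathbf{27}$ contains $V_{\Lambda_j}^*$. This gives a singlet with $F=2j+1$. By (B), every multiple of 3 occurs for every $M\ge3$.

## 6. Summary and discussions

We have solved the $N=2M$ monopole problem on all irreducible compact Hermitian symmetric spaces. The eigenfunctions, energies and degeneracies are given by Eqs. (3.6) and (3.7). In terms of the integer $k=2g+Mh/2$, supersymmetry is always unbroken for $k\le0$ and for $k\ge Mh$. For $N=2$ it is broken at every charge in between. For $N\ge4$ and $0<k<Mh$ it is unbroken exactly in the following cases.

| Space | Condition |
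|---|---|
| $Gr(r,r+s)$ | $v\mid r$, $v\mid s$ and $u^2+v^2-Muv\le1$, where $k/(r+s)=u/v$ in lowest terms |
| $Sp(r)/U(r)$ | $rk$ even, and $\Delta_+\le0$ or Eq. (5.5), with $a=k$ |
| $SO(2r)/U(r)$ | $a=k/2$ an integer, $ra$ even, and $\Delta_-\le0$ or Eq. (5.5) |
| quadric, $d$ even | $k$ even |
| quadric, $d$ odd | neither $k$ nor $Md-k$ is an odd number below $d$ |
| $E_6/Spin(10)U(1)$ | $3\mid k$ |
| $E_7/E_6U(1)$ | $4\mid k$ or $k=18$ for $N=4$; $k$ even for $N\ge6$ |

Inside the window, a supersymmetric vacuum is a constant wave function in which the fermions cancel the monopole charge and form a singlet of $K'$. On $S^2$ the group $K'$ is trivial, and the only obstruction is that the required fermion number may fail to be an integer. This accounts for the broken charges of Ref. [1]. In higher rank, Fermi statistics can forbid a singlet even when all the divisibility conditions hold. The Fibonacci thresholds come from this second obstruction.

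Two questions remain open. At the broken charges we have found the ground states in closed form only on $CP^{n-1}$. On the other spaces they are determined by Eq. (3.7), but a closed formula for the vacuum energy would be useful. It would also be interesting to know whether the dualities (4.3) and (5.1), which relate vacua on different target spaces, extend to excited states.
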